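\documentclass[oneside,11pt]{amsart}

\usepackage{amssymb}

\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\title{Compact lines and the nonseparable Sobczyk property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a compact line $K$ and an arbitrary set $I$, we show that operators from an Asplund subspace of $C(K)$ to $c_0(I)$ extend to $C(K)$ with constant $2+\varepsilon$. Hence all isomorphic copies of $c_0(I)$ in $C(K)$ are complemented. Neither the $\varepsilon$ nor the Asplund hypothesis can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove (Theorem~\ref{thm:main}) that if $K$ is a compact line, $X$ is an Asplund subspace of $C(K)$, $I$ is any set and $\varepsilon>0$, then every bounded operator $T:X\to c_0(I)$ has an extension $T':C(K)\to c_0(I)$ with $\Vert T'\Vert\le(2+\varepsilon)\Vert T\Vert$. In particular, every isomorphic copy of $c_0(I)$ in $C(K)$ is complemented, whatever the cardinality of $I$. A \emph{compact line} is a linear order whose order topology is compact, and a Banach space is \emph{Asplund} if all its separable subspaces have separable duals. All Banach spaces are real.

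Following \cite{CT,RT}, we say that a closed subspace $X$ of a Banach space $Y$ has the \emph{$c_0(I)$-extension property} (briefly: $c_0(I)$EP) in $Y$ if every bounded operator $T:X\to c_0(I)$ extends to a bounded operator $T':Y\to c_0(I)$. We speak of the $\lambda$-$c_0(I)$EP if one can always achieve $\Vert T'\Vert\le\lambda\Vert T\Vert$. Sobczyk's Theorem \cite{Sobczyk} gives the $2$-$c_0$EP whenever $Y$ is separable. Correa and Tausk \cite[Theorem~2.4]{CTJFA} proved that, for a compact line $K$, subspaces of $C(K)$ with separable dual have the $(8+\varepsilon)$-$c_0$EP in $C(K)$, and they left open whether the constant can be lowered \cite[Remark~2.8]{CTJFA}. We know of no later improvement. Our theorem lowers the constant to $2+\varepsilon$, removes the separability of the subspace and allows uncountable index sets.

The theorem is sharp in two ways. It was known that no constant smaller than $2$ works \cite[Section~3]{CT}. We show that $2$ itself does not work either, even for a subspace isomorphic to $c_0$ (Theorem~\ref{thm:nottwo}). We also show that the isomorphic copies of a separable space with nonseparable dual never have a common extension constant (Theorem~\ref{thm:nonAsplund}). This turns the main theorem into a characterization of Asplund spaces (Corollary~\ref{thm:char}).

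Here are the other known results closest to ours. The constant $2+\varepsilon$ was obtained in \cite[Theorem~3.1 and Section~3]{CT} for $c_0$-valued operators on subalgebras $C(L)$ of $C(K)$, with $L$ countable or, more generally, scattered and hereditarily paracompact. \emph{Isometric} copies of $c_0(I)$ in $C(K)$ are complemented by \cite[Corollary~2.6]{CTRes}, which generalizes a result of Patterson \cite{Patterson}. Subalgebras induced by increasing surjections between compact lines were studied in \cite{CTlines} for $c_0$ and by Ronchim and Tausk \cite{RT} for $c_0(I)$. The latter authors show that for such subalgebras the $c_0$EP does not imply the $c_0(\omega_1)$EP. Outside the class of compact lines the size of $I$ can be decisive. Argyros, Castillo, Granero, Jim\'enez and Moreno \cite{ACGJM} proved that copies of $c_0(I)$ in $C(K)$ are complemented if $K$ is a Valdivia compactum and $|I|<\aleph_\omega$, with bounds that grow with $|I|$, and that this fails for $|I|=\aleph_\omega$ even among Eberlein compacta.

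Our proof borrows several ideas. From \cite[Section~3]{CTJFA} we take the oscillation hierarchy (which goes back to \cite{KL}) and the idea of moving mass onto its members. Correcting a family of measures by its cluster points is the idea of Veech \cite{Veech}. Induction on $|I|$ is used in \cite{ACGJM}, and we organize it with elementary submodels \cite{Dow}. The new point is that, on a line, a further correction \emph{replaces} a part of the previous one instead of being added to it. For this reason the constant does not grow during the induction.

Section~\ref{sec:main} contains the main theorem and reduces it to Lemma~\ref{thm:hard}. Section~\ref{sec:sharp} contains the sharpness results. Section~\ref{sec:technical} is devoted to the proof of Lemma~\ref{thm:hard}.

\section{The $c_0(I)$-extension property for compact lines}\label{sec:main}

We first set up some notation. The dual of $C(K)$ is regarded as the space $M(K)$ of regular signed Borel measures. We write $\delta_t$ for the unit mass at $t$, $\chi_A$ for the characteristic function of $A$, and $\mu|_X$ for the functional that $\mu\in M(K)$ induces on a subspace $X$ of $C(K)$. Operators $T:X\to c_0(I)$ correspond to bounded families $(x_i^*)_{i\in I}$ in $X^*$ that are \emph{weak*-null}, meaning that $(x_i^*(x))_{i\in I}\in c_0(I)$ for all $x\in X$. One has $\Vert T\Vert=\sup_i\Vert x_i^*\Vert$.

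Let $K$ be a compact line. An \emph{interval} is a nonempty convex subset of $K$, and a \emph{cut} is a clopen initial segment of $K$. A cut $s$ \emph{splits} a set $G$ if $G$ meets both $s$ and $K\setminus s$. If $K$ is zero-dimensional, then every two-point set is split by a cut, the clopen intervals form a base, and the characteristic functions of the cuts span a dense subspace of $C(K)$.

\begin{teo}\label{thm:main}
Let $K$ be a compact line and $X$ be a closed Asplund subspace of $C(K)$. For every set $I$ and every $\varepsilon>0$, the space $X$ has the $(2+\varepsilon)$-$c_0(I)$EP in $C(K)$.
\end{teo}

Since $c_0(I)$ is Asplund, and so is $C(K)$ for scattered $K$ \cite{NP}, we obtain the following.

\begin{cor}\label{thm:c0I}
Let $K$ be a compact line and $S:c_0(I)\to C(K)$ be an isomorphic embedding. For every $\varepsilon>0$ there is a projection of $C(K)$ onto the range of $S$ with norm at most $(2+\varepsilon)\Vert S\Vert\Vert S^{-1}\Vert$.\qed
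\end{cor}

\begin{cor}\label{thm:scattered}
If $K$ is a scattered compact line (for instance, an ordinal segment), then every closed subspace of $C(K)$ has the $(2+\varepsilon)$-$c_0(I)$EP in $C(K)$, for all $I$ and all $\varepsilon>0$.\qed
\end{cor}

The theorem is a consequence of the following approximate version, which is proved in Section~\ref{sec:technical}.

\begin{lem}\label{thm:hard}
Let $K$ be a zero-dimensional compact line and $X$ be a closed Asplund subspace of $C(K)$ whose elements vanish at $\min K$. Let $(x_i^*)_{i\in I}$ be a weak*-null family in the unit ball of $X^*$ and let $\delta>0$. There is a family $(\mu_i)_{i\in I}$ in $M(K)$ such that
\[\Vert\mu_i\Vert\le2\quad\text{and}\quad\big\Vert x_i^*-\mu_i|_X\big\Vert\le3\delta\qquad(i\in I),\]
and such that, for each cut $s$, we have $\mu_i(s)=0$ for all but finitely many $i$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
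Order $K\times\{0,1\}$ lexicographically and adjoin a new least element. The result is a zero-dimensional compact line $\widetilde K$. We embed $C(K)$ isometrically in $C(\widetilde K)$ by composing with the first projection and assigning the value $0$ to the new point. An extension to $C(\widetilde K)$ restricts to an extension to $C(K)$, so we may assume that $K$ and $X$ are as in Lemma~\ref{thm:hard}.

Choose $\delta\in\left]0,\frac13\right[$ with $2/(1-3\delta)\le2+\varepsilon$. The family $(\mu_i)$ given by the lemma is weak*-null. Thus for every bounded $T:X\to c_0(I)$ there is $S:C(K)\to c_0(I)$ with $\Vert S\Vert\le2\Vert T\Vert$ and $\Vert T-S|_X\Vert\le3\delta\Vert T\Vert$. Starting from $T_0=T$, choose such an operator $S_n$ for $T_n$ and put $T_{n+1}=T_n-S_n|_X$. Then $\sum_{n\ge0}S_n$ extends $T$ and has norm at most $2\Vert T\Vert/(1-3\delta)$.
\end{proof}

\begin{rem}
If a compact Hausdorff space $L$ is a continuous image of a compact line $K$, then $C(L)$ embeds isometrically in $C(K)$. Hence Theorem~\ref{thm:main} and its two corollaries also hold for continuous images of compact lines.
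\end{rem}

\section{Sharpness of the main theorem}\label{sec:sharp}

In both constructions below we find a nested sequence of intervals, each carrying a measure that is large on all cuts splitting it. A single cut splits all these intervals, so the measures cannot be weak*-null.

\begin{teo}\label{thm:nottwo}
There are a compact line $K$ and a subspace $X$ of $C(K)$, isomorphic to $c_0$, that does not have the $2$-$c_0$EP in $C(K)$.
\end{teo}

\begin{proof}
Consider the countable compact line
\[\Lambda=\{\ell_0<\ell_1<\cdots<\ell_\omega<r_\omega<\cdots<r_1<r_0\}\]
and order $K=\Lambda^\omega\times\{0,1\}$ lexicographically. For a finite sequence $\sigma$ of isolated points of $\Lambda$, let $K_\sigma$ be the clopen interval of all $(z,e)\in K$ such that $z$ extends $\sigma$. Put
\[\Sigma=\{\ell_m,r_m:m<\omega,\ m\not\equiv1\bmod3\},\qquad\Omega=\Sigma^{<\omega}\times\omega.\]
For $(\sigma,j)\in\Omega$ set $\kappa_\sigma=2^{-|\sigma|-2}$ and, omitting the indices $\sigma,j$ on the left,
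\[A=K_{\sigma\ell_{3j+1}},\quad A'=K_{\sigma\ell_{3j}}\cup K_{\sigma\ell_{3j+2}},\quad
B=K_{\sigma r_{3j+1}},\quad B'=K_{\sigma r_{3j}}\cup K_{\sigma r_{3j+2}}.\]
We call the four intervals that make up $A'\cup B'$ the \emph{flanks}. Define
\[x_{\sigma,j}=\chi_A-\chi_B+\kappa_\sigma(\chi_{A'}-\chi_{B'}),\qquad
x^*_{\sigma,j}=\tfrac12(\delta_{\min A}-\delta_{\min B}),\]
and let $X$ be the closed span of the functions $x_{\sigma,j}$.

Let $(\sigma',j')\ne(\sigma,j)$. The function $x_{\sigma',j'}$ is constant on $K_\sigma$ if $\sigma'$ is a proper initial segment of $\sigma$, and it vanishes on $A\cup B$ otherwise. So the system is biorthogonal. At a given point of $K$, at most one function $x_{\sigma,j}$ is nonzero for each value of $|\sigma|$, and at most one function altogether has modulus $1$. Hence $\sum_{\sigma,j}|x_{\sigma,j}|\le\frac32$ pointwise. It follows that the functionals $x^*_{\sigma,j}$ define an isomorphism $T:X\to c_0(\Omega)$ of norm $1$.

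Suppose that $T$ has an extension of norm at most $2$, given by a weak*-null family $(\mu_{\sigma,j})$ in $M(K)$. Fix $\sigma\in\Sigma^{<\omega}$. Let $v\in C(K)$ equal $\frac12$ at the points of $K_\sigma$ whose next coordinate is some $\ell_m$ with $m\le\omega$, equal $-\frac12$ on the rest of $K_\sigma$, and vanish outside $K_\sigma$. Then $|x_{\sigma,j}-v|$ is at most $\frac12$ everywhere and equals $\frac12-\kappa_\sigma$ on $A'\cup B'$. Writing $\mu=\mu_{\sigma,j}$, we get
\[1-\mu(v)=\mu(x_{\sigma,j}-v)\le1-\kappa_\sigma|\mu|(A'\cup B').\]
Since $\mu_{\sigma,j}(v)\to0$ as $j\to\infty$, we can choose $j$ with $|\mu|(A'\cup B')\le\frac1{10}$. From $\mu(x_{\sigma,j})=1$ we see that one of $|\mu(A)|$, $|\mu(B)|$ exceeds $\frac25$. That interval is the difference of two cuts, and one of them has measure of modulus greater than $\frac15$. Therefore $|\mu(s)|>\frac1{10}$ for every cut $s$ that splits the flank adjacent to the latter cut. This flank is $K_{\sigma'}$, where $\sigma'\in\Sigma^{<\omega}$ extends $\sigma$ by one term.

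Repeating this step from the empty sequence, we obtain $z\in\Sigma^\omega$ and integers $j_n$ such that $|\mu_{z|n,j_n}(s)|>\frac1{10}$ for every cut $s$ that splits $K_{z|n+1}$. The cut $\{t:t\le(z,0)\}$ splits all these intervals, which is a contradiction.
\end{proof}

Let $\Delta=\{0,1\}^\omega$, ordered lexicographically, and let $[\sigma]$ be the cylinder determined by $\sigma\in\{0,1\}^{<\omega}$. We use the following part of a theorem of Stegall \cite[Theorem~1]{Stegall}. \emph{If $Z$ is separable, $Z^*$ is nonseparable and $\theta>0$, then there are an operator $Q:Z\to C(\Delta)$ with $\Vert Q\Vert\le1$ and vectors $x_\sigma\in Z$ such that $\Vert x_\sigma\Vert\le1+\theta$ and $\Vert Qx_\sigma-\chi_{[\sigma]}\Vert\le\theta$ for all $\sigma$.} The functionals in the next proof are modeled on those of \cite[Lemma~2.1]{CTJFA}.

\begin{teo}\label{thm:nonAsplund}
There is a compact line $K$ with the following property. For every separable Banach space $Z$ with nonseparable dual and every $\lambda\ge1$, some subspace of $C(K)$ isomorphic to $Z$ fails the $\lambda$-$c_0$EP in $C(K)$.
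\end{teo}

\begin{proof}
Order $K_1=\Delta\times\{0,1\}$ lexicographically, let $q:K_1\to\Delta$ be the first projection, and let $K$ consist of $K_1$ followed by a copy of $\Delta$. Put $C=2\lambda$ and define $\theta$ by $\theta(3C+2)=\frac12$. Take $Q$ and $x_\sigma$ from Stegall's theorem, and take a linear isometric embedding $U:Z\to C(\Delta)$. Define an isomorphic embedding $V:Z\to C(K)$ by letting $Vx$ equal $(Qx)\circ q$ on $K_1$ and $\theta Ux$ on $\Delta$. Choose distinct points $a_\sigma,b_\sigma\in[\sigma]$, with $a_\sigma$ not eventually constant. By uniform continuity, the formula
\[T(Vx)=\big(Qx(a_\sigma)-Qx(b_\sigma)\big)_\sigma\]
defines an operator $T:V[Z]\to c_0(\{0,1\}^{<\omega})$, and $\Vert T\Vert\le2$.

Suppose that $T$ has an extension given by a weak*-null family $(\mu_\sigma)$ with $\Vert\mu_\sigma\Vert\le C$. Fix $\sigma$ and put $\nu=q_*(\mu_\sigma|_{K_1})-\delta_{a_\sigma}+\delta_{b_\sigma}\in M(\Delta)$. Then $\Vert\nu\Vert\le C+2$ and $|\nu(Qx)|\le\theta C\Vert x\Vert$ for all $x\in Z$. Taking $x=x_\tau$ gives
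\[|\nu([\tau])|\le2\theta C+\theta(C+2)=\tfrac12\]
for every $\tau$. Letting $[\tau]$ shrink to $a_\sigma$, we obtain $\mu_\sigma(q^{-1}(a_\sigma))\ge\frac12$.

For $z\in\Delta$, consider the cut $s_z=\{t\in K_1:t\le(z,0)\}$. The two one-sided limits of $z\mapsto\mu_\sigma(s_z)$ at $a_\sigma$ differ by $\mu_\sigma(q^{-1}(a_\sigma))$, so one of them has modulus at least $\frac14$. Hence there is a proper extension $\sigma'$ of $\sigma$ such that $|\mu_\sigma(s_z)|>\frac15$ for all $z\in[\sigma']$. Repeating this step, we find $z\in\Delta$ with $|\mu_\sigma(s_z)|>\frac15$ for infinitely many $\sigma$, which is a contradiction.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:nonAsplund} combine as follows.

\begin{cor}\label{thm:char}
For a Banach space $Z$, the following conditions are equivalent. In (b) and (c), $K$ ranges over all compact lines and $X$ over all closed subspaces of $C(K)$ that embed isomorphically in $Z$.
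\begin{itemize}
\item[(a)] $Z$ is Asplund.
\item[(b)] Every $X$ has the $(2+\varepsilon)$-$c_0(I)$EP in $C(K)$, for all $I$ and all $\varepsilon>0$.
\item[(c)] There is $\lambda$ such that every $X$ has the $\lambda$-$c_0$EP in $C(K)$.\qed
\end{itemize}
\end{cor}

The next corollary shows that the absence of $\ell_1$ cannot replace the Asplund hypothesis, even if no bound on the extension is required.

\begin{cor}\label{thm:noell1}
There are a compact line $L$ and a separable closed subspace $Y$ of $C(L)$ that contains no copy of $\ell_1$ and fails the $c_0$EP in $C(L)$.
\end{cor}

\begin{proof}
James \cite{James} constructed a separable space $Z$ with nonseparable dual that contains no copy of $\ell_1$. Choose compact lines $K_n$ and copies $X_n\subset C(K_n)$ of $Z$ that fail the $n$-$c_0$EP. Let $L$ be the ordered sum $K_1+K_2+\cdots+\{\infty\}$ and let $Y\subset C(L)$ be the $c_0$-sum of the spaces $X_n$. By Rosenthal's $\ell_1$-theorem and a diagonal argument, every bounded sequence in $Y$ has a weakly Cauchy subsequence. So $Y$ contains no copy of $\ell_1$. If $Y$ had the $c_0$EP, then it would have the $\lambda$-$c_0$EP for some $\lambda$, by the Open Mapping Theorem. Using the coordinate projections, every $X_n$ would have the $\lambda$-$c_0$EP in $C(K_n)$, which is false.
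\end{proof}

\begin{rem}
Corollary~\ref{thm:char} concerns uniform constants. We do not determine which individual non-Asplund spaces have a copy that fails the $c_0$EP altogether.
\end{rem}

\section{Proof of the main lemma}\label{sec:technical}

Throughout this section $K$, $X$, $(x_i^*)_{i\in I}$ and $\delta$ are as in Lemma~\ref{thm:hard}. We will approximate each $x_i^*$ by a combination of functionals $(\delta_t-\delta_u)|_X$. Such a difference vanishes on every cut that does not separate $t$ from $u$, so the task is to control the intervals between $t$ and $u$.

Define $\phi:K\to X^*$ by $\phi(t)=\delta_t|_X$. This map is weak*-continuous. Since $X$ is Asplund, every nonempty bounded subset of $X^*$ has nonempty relatively weak*-open subsets of arbitrarily small diameter (\cite{NP}, \cite[Theorem~11.8]{Fabian}). As in \cite[Lemma~3.5]{CTJFA}, put $H_0=K$, obtain $H_{\alpha+1}$ by deleting from $H_\alpha$ all its relatively open subsets $V$ with $\diam\phi[V]\le\delta$, and take intersections at limit ordinals. The closed sets $H_\alpha$ decrease strictly until they become empty. The \emph{rank} $\rho(t)$ of $t\in K$ is the largest $\alpha$ with $t\in H_\alpha$. By compactness, $\rho$ attains a maximum on every nonempty closed set.

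A \emph{pointed interval} is a pair $(G,u)$, where $G$ is an interval and $u\in G$. We say that a cut splits $(G,u)$ if it splits $G$. We call $(G,u)$ \emph{peaked} if
\[\rho\le\rho(u)\text{ on }G\qquad\text{and}\qquad\diam\phi[G\cap H_{\rho(u)}]\le\delta.\]
Every $u\in K$ lies in a clopen interval $G$ such that $(G,u)$ is peaked. If $(G,u)$ is peaked, $u'\in G'\subset G$ and $\rho(u')\ge\rho(u)$, then the pointed interval $(G',u')$ is peaked too.

We say that $(G',u')$ is \emph{subordinate} to $(G,u)$ if $G'\subset G$ and the following implication holds:
\[\text{$(G,u)$ is peaked and $G'$ meets $H_{\rho(u)}$}\ \Longrightarrow\ \text{$(G',u')$ is peaked.}\]
When the premise holds, the conclusion forces $\rho(u')=\rho(u)$. It follows that subordination is transitive. It holds whenever $G'\subset G$ and either $u'=u$ or $(G',u')$ is peaked.

An \emph{arrow} is an ordered pair $p=(t,u)$ of points of $K$. We write $[p]$ for the closed interval with endpoints $t$ and $u$, and we regard $p$ as the pointed interval $([p],u)$. The set $\{v\in[p]:\Vert\phi(v)-\phi(u)\Vert\le\delta\}$ is closed and contains $u$. Let $\bar u$ be its point nearest to $t$. The \emph{core} of $p$ is the closed interval with endpoints $t$ and $\bar u$. Directly from the definitions:
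\begin{equation}\label{eq:core}
\text{if $p$ is peaked and $v$ lies strictly between $t$ and $\bar u$, then $\rho(v)<\rho(u)$.}
\end{equation}
A \emph{combination} $\pi$ is a finite list of arrows $(t_k,u_k)$ with real coefficients $c_k$ such that $\sum_k|c_k|\le1$. Its \emph{value} is
\[\Phi(\pi)=\sum_kc_k\big(\phi(t_k)-\phi(u_k)\big).\]

Finally, a \emph{system} is a set $\G$ of pointed intervals such that:
\begin{itemize}
\item[(S1)] each cut splits only finitely many members of $\G$;
\item[(S2)] if $(G,u)\in\G$, then $G$ contains the closure of each of its countable subsets.
\end{itemize}
A \emph{$\G$-arrow} is an arrow $(t,u)$ with $t\in G$ for some $(G,u)\in\G$. It is subordinate to $(G,u)$. We denote by $B(\G)$ the norm closure of the set of values of combinations of $\G$-arrows.

\begin{lem}\label{thm:Lusin}
Let $\tau\in M(K)$ be nonnegative, $P$ be a finite set of cuts and $\eta>0$. There are finitely many disjoint clopen intervals $A_l$, not split by any cut in $P$, and points $w_l\in A_l\cap\supp\tau$, such that each $(A_l,w_l)$ is peaked, $\tau(K\setminus\bigcup_lA_l)\le\eta$, and
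\[\Big\Vert\sigma|_X-\sum_l\sigma(A_l)\phi(w_l)\Big\Vert\le\delta\Vert\tau\Vert+2\eta\]
for every $\sigma\in M(K)$ with $|\sigma|\le\tau$.
\end{lem}

\begin{proof}
By transfinite induction, using regularity at limit steps, we have $\tau(K\setminus H_\alpha)=\sum_{\beta<\alpha}\tau(H_\beta\setminus H_{\beta+1})$ for all $\alpha$. Hence there are finitely many disjoint compact sets $C_j\subset\supp\tau$, with $\rho$ constant on each, whose union $C$ satisfies $\tau(K\setminus C)\le\eta$. Each $w\in C_j$ lies in a clopen interval $U_w$ that misses the other sets $C_{j'}$ and is such that $(U_w,w)$ is peaked. Finitely many of these intervals cover $C$. Take a finite partition of $K$ into clopen intervals such that these finitely many $U_w$ and the cuts in $P$ are unions of cells. Let $A_l$ be the cells that meet $C$ and pick $w_l\in A_l\cap C$.

Each $A_l$ is contained in some $U_w$, and all points of $A_l\cap C$ have rank $\rho(w)$. So $(A_l,w_l)$ is peaked and $\Vert\phi(v)-\phi(w_l)\Vert\le\delta$ for $v\in A_l\cap C$. The norm in the statement is therefore at most $\delta\tau(C)+2\tau(K\setminus C)$.
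\end{proof}

The following version of Lemma~\ref{thm:hard} is suitable for induction.

\begin{lem}\label{thm:arrows}
Let $\G$ be a system and let $J\subset I$ be such that $x_i^*\in B(\G)$ for all $i\in J$. There are combinations $\pi_i$, $i\in J$, such that:
\begin{itemize}
\item[(a)] $\Vert x_i^*-\Phi(\pi_i)\Vert\le2\delta$;
\item[(b)] every arrow of $\pi_i$ is subordinate to a member of $\G$;
\item[(c)] for each cut $s$, there are only finitely many $i\in J$ such that $s$ splits the core of an arrow of $\pi_i$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{thm:hard}]
Let $\sigma$ be a Hahn--Banach extension of $x_i^*$. Lemma~\ref{thm:Lusin} is valid for every positive value of $\delta$, with the ranks defined accordingly. Applying it to $\tau=|\sigma|$, we see that $x_i^*$ is a norm limit of finite sums $\sum_lc_l\phi(w_l)$ with $\sum_l|c_l|\le1$. Since $\phi(\min K)=0$, this means that $x_i^*\in B(\G)$ for the system $\G=\{(K,\min K)\}$. Apply Lemma~\ref{thm:arrows} with $J=I$. If $\pi_i$ has arrows $(t_k,u_k)$ and coefficients $c_k$, set
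\[\mu_i=\sum_kc_k(\delta_{t_k}-\delta_{\bar u_k}).\]
Then $\Vert\mu_i\Vert\le2$ and $\Vert\mu_i|_X-\Phi(\pi_i)\Vert\le\delta$. Moreover, $\mu_i(s)=0$ unless $s$ splits the core of an arrow of $\pi_i$.
\end{proof}

It remains to prove Lemma~\ref{thm:arrows}. Fix a sufficiently large regular cardinal $\vartheta$. By a \emph{model} we mean an elementary submodel $M$ of $H(\vartheta)$ that has among its elements $K$ and its order, $X$, $I$, the family $(x_i^*)_{i\in I}$, $\delta$, $\phi$ and $\rho$. We use only the following standard facts \cite{Dow}. Objects definable from elements of $M$ belong to $M$. A nonempty set belonging to $M$ meets $M$. A countable set belonging to $M$ is a subset of $M$. Every infinite subset of $H(\vartheta)$ is contained in a model of the same cardinality, and the union of a chain of models is a model.

\begin{lem}\label{thm:countable}
Lemma~\ref{thm:arrows} holds when $J$ is countable.
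\end{lem}

\begin{proof}
For finite $J$ this follows from the definition of $B(\G)$. So we enumerate the functionals as a weak*-null sequence $(x_n^*)_{n\ge1}$. There are a countable set $\Gamma\subset\G$ and, for $\gamma=(G_\gamma,u_\gamma)\in\Gamma$, finitely supported measures $\lambda_{n,\gamma}$ on $G_\gamma$ with the following properties. For each $n$ only finitely many of them are nonzero, $\sum_\gamma\Vert\lambda_{n,\gamma}\Vert\le1$, and
\[\mu_n=\sum_{\gamma\in\Gamma}\big(\lambda_{n,\gamma}-\lambda_{n,\gamma}(K)\delta_{u_\gamma}\big)\quad\text{satisfies}\quad\big\Vert x_n^*-\mu_n|_X\big\Vert\le\frac\delta n.\]
Put $E_\gamma=\bigcup_n\supp\lambda_{n,\gamma}$ and $E=\bigcup_\gamma E_\gamma$. By (S2), $\overline{E_\gamma}\subset G_\gamma$.

Given a finite set $\Gamma_0\subset\Gamma$ and a finite set $P$ of cuts, call a combination \emph{$(\Gamma_0,P)$-admissible} if each of its arrows $p$ is of one of two types:
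\begin{itemize}
\item[(I)] $p=(t,u_\gamma)$, with $\gamma\in\Gamma\setminus\Gamma_0$ and $t\in G_\gamma$;
\item[(II)] $p$ is peaked, has both endpoints in $\overline E$, is not split by any cut in $P$, and $[p]\subset G_\gamma$ for some $\gamma\in\Gamma$.
\end{itemize}
Arrows of either type are subordinate to members of $\G$.

\smallskip
\emph{Claim. For all large $n$, the functional $x_n^*$ is within $2\delta$ of the value of a $(\Gamma_0,P)$-admissible combination.}

Otherwise, take a free ultrafilter $\U$ containing the set of those $n$ for which this fails. Let $\sigma_\gamma$ and $\tau_\gamma$ be the weak*-limits along $\U$ of $\lambda_{n,\gamma}$ and $|\lambda_{n,\gamma}|$. Then $|\sigma_\gamma|\le\tau_\gamma$, $\supp\tau_\gamma\subset\overline{E_\gamma}$ and $\sum_\gamma\Vert\tau_\gamma\Vert\le1$. Put
\[\nu_\gamma=\sigma_\gamma-\sigma_\gamma(K)\delta_{u_\gamma}.\]
If a cut $s$ does not split $G_\gamma$, then both $\nu_\gamma$ and the $\gamma$-th term of each $\mu_n$ vanish on $s$. By (S1), it follows that $\lim_\U\mu_n(s)=\sum_\gamma\nu_\gamma(s)$ for every cut $s$. So $\mu_n$ converges weak* to $\sum_\gamma\nu_\gamma$ along $\U$, and therefore $\sum_\gamma\nu_\gamma|_X=0$.

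Let $\eta=\delta/6$ and choose a nonempty finite set $\Gamma'$ with $\Gamma_0\subset\Gamma'\subset\Gamma$ and $\sum_{\gamma\notin\Gamma'}\Vert\tau_\gamma\Vert\le\eta$. Then
\begin{equation}\label{eq:tail}
\Big\Vert\sum_{\gamma\in\Gamma'}\nu_\gamma|_X\Big\Vert\le2\eta.
\end{equation}
For $\gamma\in\Gamma'$, apply Lemma~\ref{thm:Lusin} to $\tau_\gamma$, $P$ and $\eta/|\Gamma'|$. This gives intervals $A_{\gamma,l}$ and points $w_{\gamma,l}$. Put $R_\gamma=K\setminus\bigcup_lA_{\gamma,l}$. We form a combination $\pi'_n$ by listing, for each $\gamma\in\Gamma$ and each $t\in\supp\lambda_{n,\gamma}$, at most one arrow with coefficient $\lambda_{n,\gamma}(\{t\})$. The arrow is $(t,u_\gamma)$ if $\gamma\notin\Gamma'$, and it is $(t,w_{\gamma,l})$ if $\gamma\in\Gamma'$ and $t\in A_{\gamma,l}$. No arrow is listed if $\gamma\in\Gamma'$ and $t\in R_\gamma$. The arrows of the first kind have type (I). Those of the second kind lie in $A_{\gamma,l}\cap G_\gamma$ and have type (II). So $\pi'_n$ is admissible, and
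\begin{align*}
\mu_n|_X-\Phi(\pi'_n)={}&\sum_{\gamma\in\Gamma'}\sum_{t\in R_\gamma}\lambda_{n,\gamma}(\{t\})\phi(t)\\
&+\sum_{\gamma\in\Gamma'}\Big(\sum_l\lambda_{n,\gamma}(A_{\gamma,l})\phi(w_{\gamma,l})-\lambda_{n,\gamma}(K)\phi(u_\gamma)\Big).
\end{align*}
The first sum has norm at most $\sum_{\gamma\in\Gamma'}|\lambda_{n,\gamma}|(R_\gamma)$. As the sets $R_\gamma$ are clopen, this bound tends along $\U$ to $\sum_{\gamma\in\Gamma'}\tau_\gamma(R_\gamma)\le\eta$. The second sum converges in norm to the same expression with $\sigma_\gamma$ in place of $\lambda_{n,\gamma}$. By Lemma~\ref{thm:Lusin}, that limit is within $\delta+2\eta$ of $\sum_{\gamma\in\Gamma'}\nu_\gamma|_X$. Using \eqref{eq:tail}, we obtain
\[\lim_\U\Vert x_n^*-\Phi(\pi'_n)\Vert\le\delta+5\eta<2\delta.\]
This contradicts the choice of $\U$ and proves the claim.

\smallskip
Now take a countable model $N$ with $J,\Gamma,E\in N$. Let $(\Gamma_k)_{k\ge1}$ and $(P_k)_{k\ge1}$ be increasing sequences of finite sets whose unions are, respectively, $\Gamma$ and the set of cuts belonging to $N$. By the claim and elementarity, there are integers $n_1<n_2<\cdots$ such that for $n_k\le n<n_{k+1}$ we can choose a $(\Gamma_k,P_k)$-admissible combination $\pi_n\in N$ satisfying (a). For $n<n_1$, take any combination of $\G$-arrows satisfying (a). Then (b) holds.

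To prove (c), fix a cut $s$. For large $k$, the set $\Gamma_k$ contains all members of $\Gamma$ that are split by $s$. So, for large $n$, no arrow of $\pi_n$ of type (I) is split by $s$. Suppose that for infinitely many $n\ge n_1$ the cut $s$ splits the core of an arrow of $\pi_n$ of type (II). Among all these arrows choose $p=(t,w)$ with $\rho(w)$ least. Let $a<b$ be the endpoints of its core. Then $a\in s$, $b\notin s$ and $a,b\in N$.

Put $e=\min(\overline E\setminus s)$. There is a point $m\in N\cap K$ with $a<m\le e$. Indeed, either $E$ meets $\left]a,e\right]$, or else $e=\inf\{v\in E:v>a\}\in N$. By elementarity, some cut $s_a\in N$ contains $a$ but not $m$, and hence not $e$. An arrow of type (II) that is split by $s$ has its right endpoint at or beyond $e$. If it is not split by $s_a$, then it lies strictly to the right of $a$. Symmetrically, there is a cut $s_b\in N$ such that arrows of type (II) split by $s$ but not by $s_b$ lie strictly to the left of $b$. Since $s_a,s_b\in P_k$ for large $k$, one of the arrows under consideration, say $(t',w')$, lies in $\left]a,b\right[$. By \eqref{eq:core}, $\rho(w')<\rho(w)$, contrary to the choice of $p$.
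\end{proof}

We turn to the passage from a system to a finer one. Given a model $M$, an \emph{$M$-gap} is a maximal interval of $K$ disjoint from $M$. An \emph{anchor} of an $M$-gap $D$ is a point of $D$ that lies in the closure of $M\cap K$.

\begin{lem}\label{thm:gaps}
Let $M$ be a model and $D$ be an $M$-gap.
\begin{itemize}
\item[(i)] $D$ has at most two anchors and contains the closure of each of its countable subsets.
\item[(ii)] If a closed set $F\in M$ meets $D$, then $F$ contains every anchor of $D$.
\item[(iii)] Let $w$ be an anchor of $D$, let $C\in M$ be closed, and let $G$ be an interval with $w\in G\subset D\cap C$. If the maximum of $\rho$ on $C$ is attained in $G$, then $(G,w)$ is peaked.
\end{itemize}
\end{lem}

\begin{proof}
(i) An anchor must be the least or the greatest element of $D$. For the second assertion it suffices, by symmetry, to show that the supremum $t$ of a strictly increasing sequence in $D$ is not in $M$. If $t\in M$, then by elementarity $t$ is the supremum of a strictly increasing sequence of points of $M$. These points eventually lie in $D$, which is impossible.

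(ii) Let $v\in F\cap D$ and suppose that an anchor $w$ is not in $F$, say $w<v$. Since $[w,v]$ misses $M$, the points of $M$ accumulate at $w$ from the left. So there is $a\in M\cap K$ with $a<w$ and $[a,w]\cap F=\emptyset$. The least point of $F$ above $a$ then belongs to $M$ and to $\left]w,v\right]$, which is a contradiction.

(iii) Let $\beta$ be that maximum. The compact set $C\cap H_\beta$ belongs to $M$ and misses $H_{\beta+1}$. So it has a finite partition into closed sets $F$ with $\diam\phi[F]\le\delta$, and we may take this partition in $M$. By (ii), every piece that meets $D$ contains $w$. Thus a single piece contains both $w$ and the nonempty set $G\cap H_\beta$.
\end{proof}

Let $\G$ be a system and $M$ be a model with $\G\in M$. We define $\G_M$ to consist of pointed intervals of two kinds. The \emph{old} members are the elements of $\G\setminus M$. The \emph{new} members are the pairs $(G\cap D,w)$, where $(G,u)\in\G\cap M$, $D$ is an $M$-gap, and $w$ is an anchor of $D$ that lies in $G$. The last assertion of the next lemma involves no loss in the constant, and this is what makes the induction possible.

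\begin{lem}\label{thm:reflection}
The set $\G_M$ is a system, and each of its members is subordinate to a member of $\G$. If $i\in I\setminus M$ and $x_i^*\in B(\G)$, then $x_i^*\in B(\G_M)$.
\end{lem}

\begin{proof}
A cut splits at most one $M$-gap, so (S1) and (S2) follow from Lemma~\ref{thm:gaps}(i). A new member $(G\cap D,w)$ is subordinate to $(G,u)$. Indeed, $H_{\rho(u)}\in M$, so if this set meets $G\cap D$, then $\rho(w)\ge\rho(u)$ by Lemma~\ref{thm:gaps}(ii).

Let $i\in I\setminus M$ with $x_i^*\in B(\G)$, and let $\eta>0$ be rational. Choose rationals $c_1,\dots,c_m$ with $\sum_k|c_k|\le1$, members $\gamma_k=(G_k,u_k)$ of $\G$ and points $t_k\in G_k$ such that
\begin{equation}\label{eq:approx}
\Big\Vert x_i^*-\sum_kc_k\big(\phi(t_k)-\phi(u_k)\big)\Big\Vert\le\eta.
\end{equation}
Let $W$ be the set of all tuples $z'=(i',\gamma'_1,t'_1,\dots,\gamma'_m,t'_m)$, with $i'\in I$, $\gamma'_k=(G'_k,u'_k)\in\G$ and $t'_k\in G'_k$, that satisfy \eqref{eq:approx} with the same $c_k$ and $\eta$. Then $W\in M$, and our original data form a tuple $z\in W$. The sets $S\cap M$, where $S\in M$ and $z\in S\subset W$, are nonempty and closed under finite intersections. Let $\U$ be an ultrafilter on $W\cap M$ containing them. The entries of every $z'\in W\cap M$ belong to $M$, and:
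\begin{itemize}
\item[$(*)$] a property of tuples expressed with parameters in $M$ holds for $z$ if and only if it holds for $\U$-almost all $z'$.
\end{itemize}
Since $i\notin M$, the index $i'$ is not constant on any set in $\U$. So $x_{i'}^*$ converges weak* to $0$ along $\U$. Put $\tilde t_k=\lim_\U t'_k$ and $\tilde u_k=\lim_\U u'_k$. By weak* lower semicontinuity of the norm, $\Vert\sum_kc_k(\phi(\tilde t_k)-\phi(\tilde u_k))\Vert\le\eta$. Hence
\begin{equation}\label{eq:four}
\Big\Vert x_i^*-\sum_kc_k\big(\phi(t_k)-\phi(u_k)-\phi(\tilde t_k)+\phi(\tilde u_k)\big)\Big\Vert\le2\eta.
\end{equation}
We show that in each summand two of the four terms cancel. Fix $k$ and omit it from the notation.

\emph{Case 1: $\gamma\notin M$.} We claim that $\tilde t=\tilde u$. Otherwise some cut separates these two points, and so it splits $\gamma'$ for almost all $z'$. By (S1), $\gamma'$ is almost everywhere equal to a single element of $\G\cap M$. By $(*)$ that element is $\gamma$, which is a contradiction. So the summand is $c(\phi(t)-\phi(u))$, and $(t,u)$ is a $\G_M$-arrow because $\gamma$ is an old member.

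\emph{Case 2: $\gamma\in M$.} By $(*)$, $\gamma'=\gamma$ almost everywhere. So $\tilde u=u$ and the summand is $c(\phi(t)-\phi(\tilde t))$. It vanishes if $\tilde t=t$. Suppose that $\tilde t\ne t$, say $\tilde t<t$. Then $t\notin M$ by $(*)$, and $t'<t$ almost everywhere.

We claim that $[\tilde t,t]$ misses $M$. If $a\in M\cap[\tilde t,t]$, then $a<t$, so $(*)$ gives $a<t'<t$ almost everywhere. Let $a'\in M$ be one such value of $t'$. By $(*)$ again, $t'>a'$ almost everywhere. Hence $\tilde t\ge a'>a\ge\tilde t$, which is absurd.

Thus $t$ and $\tilde t$ lie in one $M$-gap $D$, and $\tilde t$ is an anchor of $D$. For almost all $z'$ we have $t'\in G$ and $t'<\tilde t<t$, so $\tilde t\in G$. Therefore $(G\cap D,\tilde t)$ is a new member, and $(t,\tilde t)$ is a $\G_M$-arrow.

The sum in \eqref{eq:four} is consequently the value of a combination of $\G_M$-arrows. Since $\eta$ is arbitrary, $x_i^*\in B(\G_M)$.
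\end{proof}

\begin{proof}[Proof of Lemma~\ref{thm:arrows}]
We use induction on $\kappa=|J|$, for all systems at once. By Lemma~\ref{thm:countable} we may assume that $\kappa$ is uncountable. Write $J=\{i_\xi:\xi<\kappa\}$. We construct an increasing chain of models $(M_\xi)_{\xi<\kappa}$, continuous at limit ordinals, with
\[\G\in M_0,\qquad i_\xi\in M_{\xi+1},\qquad|M_\xi|\le\max(|\xi|,\aleph_0).\]
For the countable set $J\cap M_0$, choose the combinations $\pi_i$ by Lemma~\ref{thm:countable}. Once $M_{\xi+1}$ has been chosen, put $J_\xi=J\cap(M_{\xi+1}\setminus M_\xi)$. By Lemma~\ref{thm:reflection}, the induction hypothesis applies to $\G_{M_\xi}$ and $J_\xi$. It yields combinations $\pi_i$, $i\in J_\xi$, and we require that all of them belong to $M_{\xi+2}$.

The sets $J\cap M_0$ and $J_\xi$, $\xi<\kappa$, partition $J$. Condition (a) holds by construction, and (b) follows from Lemma~\ref{thm:reflection} and transitivity. Condition (c) holds within each set of the partition. So if (c) fails for a cut $s$, then for infinitely many $\xi$ we can pick an arrow $p_\xi$, occurring in some $\pi_i$ with $i\in J_\xi$, whose core is split by $s$. Each $p_\xi$ belongs to $M_{\xi+2}$ and is subordinate to some $\gamma_\xi\in\G_{M_\xi}$, which is split by $s$ as well.

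Suppose that $\gamma_\xi$ is an old member, that is, $\gamma_\xi\in\G\setminus M_\xi$. Some cut $s'\in M_{\xi+2}$ splits $p_\xi$, and hence it splits $\gamma_\xi$. The finite set of members of $\G$ split by $s'$ belongs to $M_{\xi+2}$, so $\gamma_\xi\in M_{\xi+2}$. Thus each of the finitely many members of $\G$ split by $s$ occurs in this way for at most two values of $\xi$. After discarding finitely many $\xi$, we may assume that every $\gamma_\xi$ is a new member.

For an arrow $p$, put $h(p)=(\max_{[p]}\rho,\,e)$, where $e=0$ if $p$ is peaked and $e=1$ otherwise. These pairs are well ordered lexicographically. We will reach a contradiction by showing that
\[h(p_\zeta)<h(p_\xi)\qquad\text{whenever }\zeta\ge\xi+2.\]
Write $p_\xi=(t,u)$, $\gamma_\zeta=(G,w)$ and $\beta=\max_{[p_\xi]}\rho$. The endpoints $t$ and $\bar u$ of the core of $p_\xi$ belong to $M_\zeta$ and lie on opposite sides of $s$. The interval $G$ misses $M_\zeta$ and is split by $s$. Hence $G$, which contains $[p_\zeta]$, lies strictly between $t$ and $\bar u$.

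If $[p_\zeta]$ has no point of rank $\beta$, then $h(p_\zeta)<h(p_\xi)$. Suppose that it has one. Then $p_\xi$ is not peaked, by \eqref{eq:core}. On the other hand, Lemma~\ref{thm:gaps}(iii), applied with $C=[p_\xi]\in M_\zeta$, shows that $(G,w)$ is peaked, and so $\rho(w)=\beta$. Since $p_\zeta$ is subordinate to $(G,w)$ and meets $H_\beta$, it is peaked. Thus $h(p_\zeta)=(\beta,0)<(\beta,1)=h(p_\xi)$, as required.
\end{proof}

\end{document}
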